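\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\rto}{\dashrightarrow}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
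\newcommand{\MT}{\operatorname{MT}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\disc}{\operatorname{disc}}

\begin{document}

\title[A Severi theorem for fibrations]
{A Severi theorem for fibrations over holomorphic symplectic varieties and over varieties of Kodaira codimension at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complex projective variety admits rational fibrations over only finitely many $K3$ surfaces, finitely many irreducible holomorphic symplectic manifolds of each deformation type with $b_2\geq 5$, and finitely many birational classes of varieties $Y$ with $\kappa(Y)\geq\max\{0,\dim Y-2\}$. It follows that a function field over $\CC$ has only finitely many relatively algebraically closed subfields of transcendence degree two, up to isomorphism.
\end{abstract}

\maketitle
\tableofcontents

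\section{Introduction}

Let $X$ be a geometrically integral variety over a field $K$ of characteristic zero. A {\em fibration} of $X$ is a dominant rational map $f:X\rto Y$ with geometrically integral generic fiber. Equivalently, $K(Y)$ is algebraically closed in $K(X)$. We then call $Y$ a {\em base} of $X$. The ground field is $\CC$ unless another one is named.

A fixed variety dominates only finitely many birational classes of varieties of general type. For curves this is the theorem of de Franchis and Severi. In higher dimension it is Maehara's theorem \cite{Mae}, completed by the work of Hacon--McKernan \cite{HM} and Takayama \cite{Tay}. Isogenies of elliptic curves show that the statement fails for smaller Kodaira dimension, and isogenies of Kummer surfaces show that it fails for $K3$ surfaces. These maps have disconnected fibers, so the following question remains.

\begin{question}
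\label{question}
Does a projective variety have only finitely many bases of non-negative Kodaira dimension, up to birational equivalence?
\end{question}

Finiteness is known for bases which are abelian varieties, by a theorem of Lenstra, Oort, and Zarhin \cite{LOZ} applied to the Albanese variety. Xingying Li and Zhan Li recently raised the problem of extending the Severi--Maehara theorem beyond general type, and studied it for those bases which are log canonical models of klt pairs $(X,\Delta)$ \cite{LL}. They treat curves, point out the case of abelian varieties, and leave open the case of Calabi--Yau targets \cite[Section 3.3]{LL}. A simply connected target is invisible to the Albanese variety, and as far as we know the question was open for $K3$ surfaces.

An irreducible holomorphic symplectic manifold will be called {\em symplectic} for short. The two-dimensional ones are the $K3$ surfaces. Our main results are the two theorems below. Neither makes any assumption on the fibers beyond the definition of a fibration.

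\begin{thm}[Theorem \ref{thm-symplectic} below]
\label{thm-intro-symplectic}
Let $X$ be a projective variety, and fix a deformation type of symplectic manifolds with $b_2\geq5$. Up to isomorphism, only finitely many projective manifolds of this type are bases of $X$.
\end{thm}

\begin{thm}[Theorem \ref{thm-codim-two} below]
\label{thm-intro-codim-two}
Let $X$ be a projective variety. The bases $Y$ of $X$ with $\kappa(Y)\geq\max\{0,\dim Y-2\}$ belong to finitely many birational classes.
\end{thm}

Question \ref{question} thus has a positive answer for surfaces and for threefolds of positive Kodaira dimension. We do not settle it in general. In particular, strict Calabi--Yau bases of dimension at least three are not covered.

\begin{cor}[Corollary \ref{cor-fields} below]
Let $F$ be a finitely generated extension of $\CC$. The intermediate fields of transcendence degree at most two which are algebraically closed in $F$ belong to finitely many isomorphism classes over $\CC$.
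\end{cor}

The corollary is false in transcendence degree three (Example \ref{example-cubic}).

\begin{rem}
The set of fibrations can be infinite, even modulo birational automorphisms of $X$ and of the base. Let $A$ be an abelian surface. Each pair of coprime integers $(a,b)$ gives a fibration $(x,y)\mapsto ax+by$ of $(A\times A)/\pm1$ over the Kummer surface of $A$. By Bertini's theorem, all these maps restrict to fibrations of a very general hypersurface $X$ of large degree, and such an $X$ is of general type.
\end{rem}

\begin{rem}
Finiteness of bases fails for compact K\"ahler manifolds. Let $E$ and $E'$ be elliptic curves with automorphism group $\pm1$. Choose a class $\eta$ of infinite order in the group of extensions of $E'$ by $E$ as complex tori, and let $T_n$, $n\geq 1$, be the torus with class $n\eta$. Then $T_n$ is the quotient of $T_1\times E$ by the connected subgroup $\{(x,-nx): x\in E\}$. The only one-dimensional subtorus of $T_n$ is $E$, so the $T_n$ are pairwise non-isomorphic.
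\end{rem}

The proof of Theorem \ref{thm-intro-symplectic} is arithmetic. We show that all fibrations of $X$ with non-uniruled base are defined over a single finitely generated field. The transcendental lattices of the bases are then Galois stable lattices in finitely many Galois representations, and the integral Mumford--Tate theorem of Cadoret and Moonen \cite{CM} bounds their discriminants. Orr and Skorobogatov used that theorem in a similar way to bound the Brauer groups of forms of a fixed $K3$ surface \cite{OS}. Also closely related are the Shafarevich theorems of Andr\'e \cite{An}, She \cite{She}, and Fu--Li--Takamatsu--Zou \cite{FLTZ}. They assume good reduction, or unramified cohomology, outside a fixed set of primes. We do not know this for the bases of $X$, and we do not use it.

\section{Proof of finiteness for symplectic bases}
\label{sec-symplectic}

Our statements depend only on the birational class of $X$, so we assume that $X$ is smooth and projective. The first part of the next lemma is well known (compare \cite{Ca}).

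\begin{lem}
\label{lem-fibers}
Let $f:X\rto Y$ be a fibration, with $Y$ smooth, projective, and not uniruled.
\begin{enumerate}
\item
There are dense open subsets $X_U\subset X$ and $U\subset Y$ such that $f$ restricts to a smooth projective morphism $X_U\to U$ with connected fibers.
\item
If a line bundle $M$ on $X$ is numerically trivial on these fibers, then the ratio of any two non-zero sections of $M$ belongs to $\CC(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Z\subset X\times Y$ be the closure of the graph of $f$. The fibers of $Z\to X$ over the indeterminacy locus are positive dimensional, hence covered by rational curves \cite[Prop. 1.3]{KM}. These fibers embed in $Y$. The image of their union is therefore a closed subset of $Y$ covered by rational curves, and so is not all of $Y$. Remove it and apply generic smoothness.

(2) Neither section vanishes identically on a general fiber. An effective numerically trivial divisor on a projective variety is zero, so the ratio is constant on that fiber. The ratio is thus algebraic over $\CC(Y)$, which is algebraically closed in $\CC(X)$.
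\end{proof}

Choose a subfield $k\subset\CC$, finitely generated over $\QQ$, and a model $X_k$ of $X$, such that $\NS(X)$ is generated by divisors defined over $k$. Any finitely generated extension of $k$ has the same property. The group
\[
\Gamma:=\Aut(\CC/k)
\]
acts on the scheme $X$ and on the field $\CC(X)$. It fixes every numerical divisor class.

\begin{prop}
\label{prop-descent}
Let $f:X\rto Y$ be a fibration, with $Y$ smooth, projective, and not uniruled. Then $\CC(Y)\subset\CC(X)$ is $\Gamma$-invariant. Moreover, there are a smooth projective variety $W$ over $k$ and a fibration $X_k\rto W$ such that $\CC(W_\CC)=\CC(Y)$.
\end{prop}

\begin{proof}
Embed $Y$ in a projective space. Then $f$ is given by sections $s_0,\dots,s_r$ of a line bundle $M$ on $X$, which generate $M$ on the domain of $f$. In particular, $M$ is trivial on the fibers of $X_U\to U$. Let $\gamma\in\Gamma$. The field $\gamma(\CC(Y))$ is generated over $\CC$ by ratios of sections of $\gamma(M)$, and $\gamma(M)$ is numerically equivalent to $M$. Lemma \ref{lem-fibers} gives $\gamma(\CC(Y))\subset \CC(Y)$. The same holds for $\gamma^{-1}$, which proves invariance.

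The fibers over $U$ define an injective morphism from $U$ to the Hilbert scheme of $X$. The closure of its image is birational to $Y$ and depends only on the subfield $\CC(Y)$. This closure is thus $\Gamma$-invariant, and so is defined over $k$. The universal family over it maps birationally onto $X_k$. Take $W$ to be a resolution of the closure over $k$.
\end{proof}

Fix a deformation type of symplectic manifolds with second Betti number $b\geq 5$. Let $\cY$ be the collection of all fibrations $f:X\rto Y$, where $Y$ is a projective manifold of that type. We denote a member of $\cY$ by its base. Set
\[
H(Y):=H^2(Y,\ZZ(1)),\qquad T(Y):=\NS(Y)^\perp,\qquad V(Y):=T(Y)\otimes\QQ,
\]
where the orthogonal complement is taken for the Beauville--Bogomolov--Fujiki form $q$. The Hodge structure $V(Y)$ is simple, and $T(Y)$ is the smallest primitive Hodge substructure of $H(Y)$ whose complexification contains the symplectic form. A subscript $\ell$ will indicate tensor product with $\ZZ_\ell$, and we identify $H(Y)_\ell$ with \'etale cohomology.

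Let $N$ be the order of $\GL_b(\ZZ/3\ZZ)$, and set $V_X:=H^2(X,\QQ(1))/\NS(X)_\QQ$.

\begin{lem}
\label{lem-action}
Let $Y\in\cY$. The group $\Gamma$ acts compatibly on $\NS(Y)$ and on $H(Y)_\ell$, for every prime $\ell$, with the following properties.
\begin{enumerate}
\item
The submodule $T(Y)_\ell$ is invariant.
\item
For every $\gamma\in\Gamma$, the element $\gamma^N$ acts trivially on $\NS(Y)$.
\item
Pullback induces an injective morphism of Hodge structures $V(Y)\to V_X$, whose $\ell$-adic extensions are all $\Gamma$-equivariant.
\end{enumerate}
If $Y$ and $f$ are defined over $k$, then this is the usual Galois action.
\end{lem}

\begin{proof}
By Proposition \ref{prop-descent}, each $\gamma$ induces a birational automorphism of the scheme $Y$. It is the composition of the isomorphism of schemes between $Y$ and its conjugate $Y^\gamma$ with a $\CC$-linear birational map between $Y^\gamma$ and $Y$. The latter is an isomorphism in codimension one, because both canonical bundles are trivial. Removing a subset of codimension two changes neither the Picard group nor the second cohomology. This defines the actions.

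(1) The lattice $T(Y)$ consists of the classes annihilated by every product of $\dim Y-1$ divisor classes. Hence conjugation identifies $T(Y)_\ell$ with $T(Y^\gamma)_\ell$. The $\CC$-linear map induces an isomorphism of Hodge structures, and so identifies $T(Y^\gamma)$ with $T(Y)$.

(2) Let $W$ be as in Proposition \ref{prop-descent}. The birational map $Y\rto W_\CC$ contracts no divisor, since the volume form of $Y$ is pulled back from the smooth variety $W_\CC$ and would vanish along such a divisor. Pushing divisors forward from $W_\CC$ to $Y$ thus gives a $\Gamma$-equivariant surjection $\Pic(W_\CC)\to\Pic(Y)=\NS(Y)$. The group $\Pic(W_\CC)$ is finitely generated, by classes defined over a finite extension of $k$. So $\Gamma$ acts on $\NS(Y)$ through a finite group. Its order divides $N$, by Minkowski's lemma.

(3) The pullback $f^*$ is defined because the domain of $f$ has the same second cohomology as $X$. It is non-zero on the symplectic form, hence injective on the simple Hodge structure $V(Y)$, also modulo $\NS(X)_\QQ$. The rational map $f$ is $\Gamma$-equivariant. For $x\in H(Y)_\ell$, the classes $f^*(\gamma x)$ and $\gamma(f^*x)$ therefore agree on a dense open subset of $X$, and so differ by a combination of divisor classes.
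\end{proof}

We need to know that the image of $\Gamma$ is large, uniformly in $\ell$. The proof of the next statement is postponed to Section \ref{sec-galois}.

\begin{prop}
\label{prop-galois}
Let $Y$ be a projective symplectic manifold with $b_2\geq4$, defined over a finitely generated field $k\subset\CC$, and let $N$ be a positive integer. Let $R\subset\End_\QQ(V(Y))$ be the algebra spanned by the rational points of the Mumford--Tate group of $V(Y)$. There is a lattice ${\mathfrak a}$ of full rank in $R\times\QQ$ which, for every prime $\ell$, is contained in the $\ZZ_\ell$-span of
\[
\{(\gamma^N,1) \ : \ \gamma\in\Aut(\CC/k)\}\ \subset\ \End(V(Y)_\ell)\times\QQ_\ell.
\]
\end{prop}

The algebra $R$ is simple, as $V(Y)$ is a faithful simple $R$-module.

\begin{prop}
\label{prop-lattices}
The lattices $H(Y)$, $Y\in\cY$, belong to finitely many Hodge isometry classes.
\end{prop}

\begin{proof}
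The simple Hodge structures $V(Y)$, $Y\in\cY$, span a Hodge substructure of $V_X$. Write it as a direct sum $V(Y_1)\oplus\cdots\oplus V(Y_r)$ with $Y_i\in\cY$. Enlarge $k$ so that these $r$ manifolds and their fibrations are defined over it. For every $Y\in\cY$, one of the projections $V(Y)\to V(Y_i)$ is non-zero. It is then an isomorphism of Hodge structures, and it is $\Gamma$-equivariant for every $\ell$, by Lemma \ref{lem-action}. It suffices to treat those $Y$ with a given index $i$. We identify each such $V(Y)$ with $V:=V(Y_i)$. Let $R$ and ${\mathfrak a}$ be given by Proposition \ref{prop-galois} for $Y_i$ and $N$.

\smallskip
{\em Step 1: The $T(Y)$ belong to finitely many isomorphism classes of integral Hodge structures.}
Let $\cO\subset R$ be the ring generated by the first projection of ${\mathfrak a}$. Each $T(Y)_\ell$ is $\Gamma$-invariant, hence $\cO$-invariant. This holds for all $\ell$, so $T(Y)$ is $\cO$-invariant. In particular, $\cO$ is an order in $R$. By the Jordan--Zassenhaus theorem \cite[Theorem 26.4]{Re}, the $\cO$-lattices in $V$ belong to finitely many isomorphism classes. An $\cO$-linear isomorphism commutes with the Mumford--Tate group, and so is an isomorphism of Hodge structures.

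\smallskip
{\em Step 2: The discriminants of $T(Y)$ and $\NS(Y)$ are bounded.}
Choose a positive integer $c$ with $(0,c)\in{\mathfrak a}$. Let $x\in H(Y)$ and write $x=t+n$, with $t\in V$ and $n\in\NS(Y)_\QQ$. For $\gamma\in\Gamma$, Lemma \ref{lem-action} gives
\[
t-\gamma^Nt\ =\ x-\gamma^Nx\ \in\ V_\ell\cap H(Y)_\ell\ =\ T(Y)_\ell.
\]
By the choice of $c$, there are $a_j\in\ZZ_\ell$ and $\gamma_j\in\Gamma$ such that $\sum a_j=c$ and $\sum a_j\gamma_j^N$ acts as zero on $V_\ell$. Hence
\[
ct\ =\ \sum a_j\,(t-\gamma_j^Nt)\ \in\ T(Y)_\ell.
\]
As $\ell$ is arbitrary, $ct$ belongs to $T(Y)$, and then $cn$ belongs to $\NS(Y)$. We conclude that
\begin{equation}
\label{eq-index}
cH(Y)\ \subset\ T(Y)\oplus\NS(Y)\ \subset\ H(Y).
\end{equation}
Consequently, $|\disc T(Y)\cdot\disc\NS(Y)|\leq c^{2b}\,|\disc H(Y)|$. The right side does not depend on $Y$, since the deformation type is fixed.

\smallskip
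{\em Step 3: The $T(Y)$ belong to finitely many Hodge isometry classes.}
By Step 1 we may fix the integral Hodge structure $T=T(Y)$ and one of the forms $q_0$ which occur on it. The algebra $E$ of Hodge endomorphisms of $V$ is a number field, since it acts faithfully on the line of the symplectic form. Let $E_0$ be the subfield of $q_0$-self-adjoint elements. Every other form which occurs is $q=q_0(e\,\cdot\,,\cdot)$, for a non-zero element $e$ of the lattice
\[
{\mathfrak m}:=\{e\in E_0 \ : \ q_0(eT,T)\subset\ZZ\}.
\]
This lattice is a module over the order ${\mathfrak o}:=\{u\in E_0: uT\subset T\}$. Step 2 bounds the determinant of $e$ on $V$, hence the norm of $e$, hence the index of $e{\mathfrak o}$ in ${\mathfrak m}$. There are thus finitely many $e$ modulo ${\mathfrak o}^\times$. The group ${\mathfrak o}^\times$ is finitely generated, so there are finitely many $e$ modulo squares of units. A unit $u$ is a Hodge isometry between the forms associated to $u^2e$ and to $e$. This completes Step 3.

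\smallskip
Integral lattices of bounded rank and bounded non-zero discriminant belong to finitely many isometry classes. This applies to $\NS(Y)$, by Step 2. So there are finitely many possibilities for $T(Y)\oplus\NS(Y)$, and each has finitely many overlattices satisfying (\ref{eq-index}).
\end{proof}

\begin{thm}
\label{thm-symplectic}
The manifolds $Y\in\cY$ belong to finitely many isomorphism classes.
\end{thm}

\begin{proof}
By Proposition \ref{prop-lattices}, we may restrict to those $Y$ which admit a Hodge isometry $\phi_Y:H(Y)\to H(Y_0)$, for a fixed $Y_0\in\cY$. Choose also a parallel transport operator $\psi_Y:H(Y)\to H(Y_0)$. The monodromy group of $Y_0$ has finite index in the isometry group of $H(Y_0)$ \cite{Ve,Mar}. If $\phi_Y\psi_Y^{-1}$ and $\phi_{Y'}\psi_{Y'}^{-1}$ lie in the same left coset of it, then the Hodge isometry $\phi_{Y'}^{-1}\phi_Y$ is a parallel transport operator. In that case $Y$ and $Y'$ are birational, by Verbitsky's Torelli theorem in the form \cite[Theorem 1.3]{Mar}. The number of birational classes is thus finite.

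Markman and Yoshioka showed that the birational class of a projective symplectic manifold contains finitely many symplectic manifolds, provided the squares of the primitive extremal curve classes on these manifolds are bounded below \cite[Cor. 1.5]{MY}. Amerik and Verbitsky proved that bound whenever $b_2\geq5$ \cite{AV1,AV2}.
\end{proof}

\section{Proof of finiteness in Kodaira codimension at most two}
\label{sec-codim-two}

Let $Y$ be a smooth projective variety with $\kappa(Y)\geq0$. Denote by $I(Y)$ the algebraic closure in $\CC(Y)$ of the field generated by ratios of pluricanonical forms of equal weight. It is the function field of the base of the Iitaka fibration. So it has transcendence degree $\kappa(Y)$, and the generic fiber of $Y$ over it has Kodaira dimension zero. We first replace the varying fields $I(Y)$ by finitely many fixed ones.

\begin{prop}
\label{prop-iitaka}
There is a finite set of intermediate fields $\CC\subset K\subset\CC(X)$, each algebraically closed in $\CC(X)$, such that every fibration $X\rto Y$ with $\kappa(Y)\geq0$ satisfies
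\[
I(Y)\ \subset\ K\ \subset\ \CC(Y)
\]
for one of them.
\end{prop}

\begin{proof}
Given such a fibration $f$, set $p:=\dim Y$. As in \cite{Ca}, let $\cL_f\subset\Omega^p_X$ be the saturated subsheaf which generically equals $f^*\omega_Y$. It is a line bundle, and it is a subbundle outside a subset of codimension two. On the open set $X_U$ of Lemma \ref{lem-fibers} it equals $f^*\omega_U$, so it is trivial on the fibers. Sections of $\omega_Y^m$ pull back to sections of $\cL_f^m$. In particular, $\cL_f$ is pseudo-effective.

Choose a line bundle $A$ such that each $\Omega_X^p$ embeds in a direct sum of copies of $A$. Then $A\otimes\cL_f^{-1}$ is effective. The classes $\lambda$ for which both $\lambda$ and $A-\lambda$ are pseudo-effective form a compact set. Hence the $\cL_f$ have only finitely many numerical classes.

For each of these classes $\lambda$, let $K_\lambda$ be the algebraic closure in $\CC(X)$ of the field generated by all $I(Y')$, where $f':X\rto Y'$ is a fibration with $\kappa(Y')\geq 0$ and $\cL_{f'}\equiv\lambda$. Suppose that $\cL_f\equiv\lambda$. Each $\cL_{f'}^m$ is then numerically trivial on the fibers of $f$. Lemma \ref{lem-fibers} gives $I(Y')\subset\CC(Y)$, and so $I(Y)\subset K_\lambda\subset\CC(Y)$.
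\end{proof}

Next we study fibrations over one of these fields. Until the end of the proof of Proposition \ref{prop-relative}, $K$ is a finitely generated extension of $\CC$, and $X$ is a smooth, projective, and geometrically integral variety over $K$. The algebraic closure $\Kbar$ is isomorphic to $\CC$ as an abstract field, so the preceding results apply to $X_{\Kbar}$.

\begin{lem}
\label{lem-torsors}
Let a finite group $G$ act on $X$ over $K$. Consider the $G$-varieties $Y$ over $K$ which are torsors under abelian varieties and admit a $G$-equivariant fibration $X\rto Y$. They belong to finitely many $G$-equivariant isomorphism classes over $K$.
\end{lem}

\begin{proof}
Let $X\to P$ be the Albanese torsor of $X$, a torsor under an abelian variety $A$. The group $G$ acts on $P$ and on $A$. The fibration factors through $P$, so $Y=P/A'$ for a $G$-invariant subgroup $A'\subset A$. This subgroup is connected. Indeed, the quotient of $P$ by its identity component is a finite cover of $Y$ dominated by $X$, and $K(Y)$ is algebraically closed in $K(X)$.

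Let $\Lambda$ be the ring of $G$-equivariant endomorphisms of $A$ over $K$. By Poincar\'e reducibility and averaging over $G$, the algebra $\Lambda_\QQ$ is semisimple, and $A'$ is determined by the right ideal of elements of $\Lambda_\QQ$ with image in $A'$. The unit group of an order in a semisimple $\QQ$-algebra, acting by left multiplication, has finitely many orbits on the right ideals of the algebra \cite{LOZ}. So $\Lambda^\times$ has finitely many orbits on the possible $A'$.

It remains to lift a subgroup of finite index of $\Lambda^\times$ to $P$. Choose a $G$-invariant effective zero-cycle on $P$ of degree $d>0$, defined over $K$, and write it as $z_1+\cdots+z_d$ over $\Kbar$. The morphism
\[
\nu:P\to A,\qquad \nu(x):=\sum_j(x-z_j),
\]
is defined over $K$ and is $G$-equivariant. Given a unit $u=1+dw$ with $w\in\Lambda$, set $\tilde u(x):=x+w(\nu(x))$. Then $\tilde u(x+a)=\tilde u(x)+u(a)$ for all $a\in A$. Thus $\tilde u$ is a $G$-equivariant automorphism of $P$, and it induces an isomorphism $P/A'\cong P/u(A')$. The units congruent to $1$ modulo $d\Lambda$ have finite index in $\Lambda^\times$.
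\end{proof}

Theorem \ref{thm-symplectic} controls $K3$ bases only over $\Kbar$. Descent to $K$ is provided by the following statement, which we prove in Section \ref{sec-forms}.

\begin{prop}
\label{prop-forms}
Let $S_1$ be a $K3$ or Enriques surface over $K$. Up to isomorphism over $K$, only finitely many bases of $X$ become isomorphic to $S_1$ over $\Kbar$.
\end{prop}

\begin{prop}
\label{prop-relative}
Up to isomorphism over $K$, only finitely many smooth projective curves of positive genus, and finitely many minimal surfaces of Kodaira dimension zero, are bases of $X$.
\end{prop}

\begin{proof}
If $Y$ is a curve of genus at least two, then $\Kbar(Y)$ is one of the finitely many fields given by Proposition \ref{prop-iitaka} for $X_{\Kbar}$, and $K(Y)=\Kbar(Y)\cap K(X)$. Curves of genus one, and surfaces which become abelian over $\Kbar$, are covered by Lemma \ref{lem-torsors} with trivial $G$. The $K3$ surfaces are covered by Theorem \ref{thm-symplectic} and Proposition \ref{prop-forms}.

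Let $f:X\rto S$ be a fibration over a bielliptic or Enriques surface, and let $m\in\{2,3,4,6\}$ be the order of $\omega_S$. The pullback of $\omega_S$ extends from the domain of $f$ to a line bundle $M$ on $X$ with $M^m\cong\cO_X$. There are finitely many such pairs $(m,M)$. For each of them fix a trivialization of $M^m$, and let $\widetilde X\to X$ be the associated \'etale $\mu_m$-cover. The map $H^0(S,\omega_S^m)\to H^0(X,M^m)$ is an isomorphism of lines. So the trivialization comes from $S$ and defines a canonical cover $\widetilde S\to S$, whose pullback is $\widetilde X$. The generic fiber of $f$ is geometrically integral. Hence $\widetilde X$ is geometrically integral, and $\widetilde X\rto\widetilde S$ is a $\mu_m$-equivariant fibration.

If $S$ is bielliptic, then $\widetilde S$ is a torsor under an abelian surface. Lemma \ref{lem-torsors}, applied to $\widetilde X$ and $\mu_m$, leaves finitely many possibilities for $S=\widetilde S/\mu_m$. If $S$ is an Enriques surface, then Theorem \ref{thm-symplectic} leaves finitely many possibilities for the $K3$ surface $\widetilde S_{\Kbar}$. A complex $K3$ surface has finitely many Enriques quotients up to isomorphism \cite{Oh}. So there are finitely many possibilities for $S_{\Kbar}$, and Proposition \ref{prop-forms} applies.
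\end{proof}

We return to varieties over $\CC$.

\begin{thm}
\label{thm-codim-two}
The bases $Y$ of a projective variety $X$ with $\kappa(Y)\geq\max\{0,\dim Y-2\}$ belong to finitely many birational classes.
\end{thm}

\begin{proof}
By Proposition \ref{prop-iitaka}, we may assume that $I(Y)\subset K\subset\CC(Y)$ for a fixed field $K$, algebraically closed in $\CC(X)$. Let $X_K$ and $Y_K$ be smooth projective models over $K$ of $\CC(X)$ and $\CC(Y)$. They are geometrically integral, and $Y_K$ is a base of $X_K$. We have
\[
\dim Y_K\ \leq\ \dim Y-\kappa(Y)\ \leq\ 2.
\]
Restricting a pluricanonical form to the generic fiber shows that $\kappa(Y_K)\geq0$. If $\dim Y_K=2$, then $K=I(Y)$, so $\kappa(Y_K)=0$ and we may take $Y_K$ to be minimal. Thus $Y_K$ is a point or one of the varieties in Proposition \ref{prop-relative}. The fields $\CC(Y)$ therefore belong to finitely many isomorphism classes over $K$, and so also over $\CC$.
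\end{proof}

\begin{cor}
\label{cor-fields}
The bases of dimension at most two of a projective variety belong to finitely many birational classes.
\end{cor}

\begin{proof}
Theorem \ref{thm-codim-two} covers all of them except $\PP^1$ and the surfaces birational to $C\times\PP^1$ for a curve $C$. In the latter case $C$ is itself a base.
\end{proof}

\begin{example}
\label{example-cubic}
Every smooth cubic threefold $Y$ is a base of $\PP^6$. We use the composition law of the cubic, as in \cite{Ko}. There is a rational map $\PP^3\rto Y$ of degree two. Let $u:Z\to Y$ be the corresponding normal double cover. Its branch divisor $D$ is non-empty, as $Y$ is simply connected. Write $x\circ y$ for the third point of $Y$ on the line through $x$ and $y$, and $\iota_y$ for the birational involution $x\mapsto x\circ y$. Consider the map
\[
Z\times Z\rto Y,\qquad (a,b)\mapsto u(a)\circ u(b).
\]
Its fiber over a general point $y$ is birational to the fiber product of $u$ and $\iota_y u$. Fix $x\in D$. For general $y$, the map $\iota_y$ is a local isomorphism at $x$, and $\iota_y(x)=\iota_x(y)$ does not lie on $D$. The two double covers then have different branch divisors, so the fiber is irreducible. Smooth cubic threefolds are birational only when they are isomorphic \cite{CG}. Hence $\PP^6$ has uncountably many birational classes of three-dimensional bases.
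\end{example}

\section{The span of the Galois image contains a lattice independent of the prime}
\label{sec-galois}

This section contains the proof of Proposition \ref{prop-galois}. Set $V:=V(Y)$. It suffices to prove the statement over a finite extension of $k$. After such an extension, the following known results hold.

\begin{enumerate}
\item[(a)]
Let $A$ be the Kuga--Satake abelian variety of $Y$ for some polarization, and let $G$ be its Mumford--Tate group. There is a surjection $\pi:G\to\MT(V)$ whose kernel consists of homotheties. The variety $A$ is defined over $k$, and for every $\ell$ the Galois action on $V_\ell$ is the composition of the Galois representation $\rho_\ell:\Aut(\CC/k)\to G(\QQ_\ell)$ of $A$ with $\pi$. This is due to Deligne for $K3$ surfaces \cite{De}, and to Andr\'e for $b_2\geq4$ \cite{An}.
\item[(b)]
The Mumford--Tate conjecture holds for $V$ (\cite[Theorem 1.6.1]{An}; see \cite{Mo} for arbitrary finitely generated fields). It therefore holds for $A$, because the $\ell$-adic monodromy group of $A$ contains the homotheties \cite{Bo}.
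\item[(c)]
Let $G(\ZZ_\ell)$ be the stabilizer of the Tate module of $A$ in $G(\QQ_\ell)$. For an abelian variety over a finitely generated field which satisfies the Mumford--Tate conjecture, the index of the image of $\rho_\ell$ in $G(\ZZ_\ell)$ is finite and bounded independently of $\ell$ \cite[Theorem A]{CM}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop-galois}]
By (b) and (c), there is an integer $N'>0$ such that $g^{N'}$ lies in the image of $\rho_\ell$, for all $\ell$ and all $g\in G(\ZZ_\ell)$. Set
\[
\theta(g):=(\pi(g)^{NN'},1).
\]
By (a), each $\theta(g)$ with $g\in G(\ZZ_\ell)$ has the form $(\gamma^N,1)$. Let $\Theta_\ell$ be the $\ZZ_\ell$-span of $\theta(G(\ZZ_\ell))$. We must find a lattice of full rank in $R\times\QQ$ which is contained in every $\Theta_\ell$.

The group $G$ is connected, so $G(\QQ)$ is Zariski dense in it. The elements $(\pi(g),1)$, $g\in G(\QQ)$, thus span a subalgebra of $R\times\QQ$ which surjects onto $R$. If this subalgebra were proper, it would be the graph of an algebra homomorphism $R\to\QQ$. The simple algebra $R$ would then be $\QQ$, which is impossible, since its simple module $V$ has dimension at least two. So these elements span $R\times\QQ$.

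The map $g\mapsto g^{NN'}$ is dominant. It follows that the image under $\theta$ of any Zariski dense subset of $G$ also spans. Choose $g_1,\dots,g_s\in G(\QQ)$ such that the $\theta(g_j)$ form a basis of $R\times\QQ$, and let ${\mathfrak a}_0$ be the lattice they generate. For all but finitely many $\ell$, each $g_j$ belongs to $G(\ZZ_\ell)$, and so ${\mathfrak a}_0\subset\Theta_\ell$. For each remaining $\ell$, the open subgroup $G(\ZZ_\ell)$ is Zariski dense in $G_{\QQ_\ell}$. Hence $\Theta_\ell$ spans $(R\times\QQ)\otimes\QQ_\ell$ and contains $\ell^{e_\ell}{\mathfrak a}_0$ for some $e_\ell\geq0$. The lattice ${\mathfrak a}:=\left(\prod\ell^{e_\ell}\right){\mathfrak a}_0$ has the required property.
\end{proof}

\section{Only finitely many forms of a $K3$ or Enriques surface are bases}
\label{sec-forms}

We now prove Proposition \ref{prop-forms}, keeping its notation. The automorphism group and the N\'eron--Severi group of $S_{1,\Kbar}$ are finitely generated \cite{St,Na}. Choose a finite Galois extension $K_1/K$ over which all automorphisms and all divisor classes are defined, and set
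\[
\cA_0:=\Aut(S_{1,\Kbar}),\qquad \cA:=\cA_0\rtimes\Gal(K_1/K).
\]
Let $S$ be a form of $S_1$ over $K$. An isomorphism $S_{\Kbar}\cong S_{1,\Kbar}$ transports the Galois action on $S_{\Kbar}$ to a homomorphism
\[
\rho_S:\Gal(\Kbar/K)\to\cA.
\]
It has open kernel, lifts the projection to $\Gal(K_1/K)$, and determines $S$. Changing the isomorphism conjugates $\rho_S$ by an element of $\cA_0$.

The next lemma is a standard application of the cone theorem. The argument is used for real forms in \cite{CF}, and related results on twists appear in \cite{BLvL,Tak}.

\begin{lem}
\label{lem-subgroups}
The finite subgroups of $\cA$ belong to finitely many $\cA_0$-conjugacy classes.
\end{lem}

\begin{proof}
The group $\cA$ acts with finite kernel on the lattice of numerical divisor classes of $S_{1,\Kbar}$, preserving the ample cone. By Sterk \cite{St} and Namikawa \cite{Na}, there is a rational polyhedral cone $\Pi$ of nef classes whose $\cA_0$-translates cover the ample cone. By the Siegel property \cite[Theorem 3.8]{Lo}, there are only finitely many $g\in\cA$ for which $g(\Pi)\cap\Pi$ contains an ample class. A finite subgroup fixes an ample class. After conjugation that class lies in $\Pi$, and the subgroup lies in the above finite set.
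\end{proof}

To control the ramification of $\rho_S$ we use the following fact.

\begin{lem}
\label{lem-specialization}
Let $B$ be a normal complex variety and $D\subset B$ a prime divisor. Let $\cX\to B$ and $\cS\to B$ be smooth projective morphisms with connected fibers, those of $\cS$ being $K3$ or Enriques surfaces. Let $\varphi:\cX\rto\cS$ be a rational map over $B$ which is a fibration on the generic fiber. Then, for a general point $b\in D$, the map $\varphi$ restricts to a dominant rational map $\varphi_b:\cX_b\rto\cS_b$.
\end{lem}

\begin{proof}
We may shrink $B$ around the generic point of $D$, so we assume that $B$ is smooth. The indeterminacy locus of $\varphi$ has codimension at least two in $\cX$, so $\varphi_b$ is defined for general $b\in D$. In the Enriques case we may assume that $\omega_{\cS/B}^2$ is trivial, and form the family of $K3$ covers. Its pullback to the domain of $\varphi$ extends to an \'etale double cover of $\cX$. This reduces the statement to the $K3$ case.

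Let $Z\subset\cX\times_B\cS$ be the closure of the graph of $\varphi$. It is integral and dominates $B$, so after shrinking it is flat over $B$. The correspondences
\[
[Z_t]^*:H^2(\cS_t,\QQ)\to H^2(\cX_t,\QQ),\qquad t\in B,
\]
then form a morphism of variations of Hodge structure. Its kernel has constant Hodge numbers. For general $t\in B$ the map $[Z_t]^*$ is non-zero on $H^{2,0}$, as $\varphi$ is dominant. So it is non-zero on $H^{2,0}$ for $t=b$ as well.

Let $\sigma$ be a non-zero holomorphic $2$-form on $\cS_b$, and let $\cX_b^0$ be the intersection of $\cX_b$ with the domain of $\varphi$. Over $\cX_b^0$ the scheme $Z_b$ is the graph of $\varphi_b$. So $[Z_b]^*\sigma$ restricts to the class of $\varphi_b^*\sigma$ on $\cX_b^0$. The kernel of restriction to $\cX_b^0$ is spanned by divisor classes, and contains no non-zero class of type $(2,0)$. Hence $\varphi_b^*\sigma\neq0$, and $\varphi_b$ is dominant.
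\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-forms}]
By Lemma \ref{lem-subgroups}, it suffices to treat those bases $S$ for which $\rho_S$ takes values in a fixed finite subgroup $G\subset\cA$. Set $G_0:=G\cap\cA_0$. Choose a smooth complex variety $B$ with function field $K_1$, over which $X_{K_1}$ and $S_{1,K_1}$ extend to smooth projective families $\cX$ and $\cS$. Shrink $B$ so that $G_0$ acts on $\cS$ over $B$, faithfully on every fiber. These choices do not depend on $S$.

Let $K'$ be the fixed field of the kernel of $\rho_S$. It contains $K_1$, and $\rho_S$ identifies $\Gal(K'/K_1)$ with a subgroup $G'$ of $G_0$. Let $B'$ be the normalization of $B$ in $K'$. The fibration $X\rto S$ yields a $G'$-equivariant rational map
\[
\varphi:\cX\times_BB'\rto\cS\times_BB'.
\]
Here $G'$ acts on the source through $B'$ alone, and on the target diagonally.

We claim that $B'\to B$ is \'etale. Suppose that $g\in G'$ fixes a prime divisor $D\subset B'$ pointwise, and let $b$ be a general point of $D$. Then $g$ acts trivially on the fiber of the source over $b$, so $g\circ\varphi_b=\varphi_b$. The map $\varphi_b$ is dominant, by Lemma \ref{lem-specialization}. Thus $g$ acts trivially on a fiber of $\cS$, and so $g=1$. The cover is therefore unramified in codimension one, and the claim follows from purity of the branch locus.

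The fundamental group of $B$ is finitely generated, so $B$ has finitely many connected \'etale covers of degree at most $|G_0|$. There are thus finitely many possibilities for $K'$, and for each of them finitely many homomorphisms $\Gal(K'/K)\to G$. This leaves finitely many possibilities for $\rho_S$, and hence for $S$.
\end{proof}

\end{document}
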